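# The Side-Information Scalable Rate Region Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In side-information scalable source coding, a decoder with good side information reads the first layer of a description, and a decoder with degraded side information reads both layers. Tian and Diggavi gave single-letter inner and outer bounds for the rate region. We show that no computable characterization can close the gap between them: no algorithm approximates the region of a given finite memoryless source, even to within one third of a bit. This holds for a uniform source, with no side information at the second decoder and with zero distortion under two $\{0,1\}$-valued distortion measures. We also give, for every $m$, an explicit source for which the $m$-letter extension of the inner bound is not tight. On the positive side, the inner bound is tight whenever the second decoder wants a function of the source, for any distortion measure at the first decoder. The outer bound can be loose even in that case.

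## I. Introduction

Suppose that a server describes a source $X$ in two layers. A user with good side information $Y_1$ reads only the first layer, and a user with poorer side information $Y_2$ reads both. The first layer has been compressed against information that the second user lacks, so it is not clear how much of it that user can exploit. Tian and Diggavi [1] formulated this question, under the Markov condition $X\leftrightarrow Y_1\leftrightarrow Y_2$, as the *side-information scalable* (SI-scalable) source coding problem.

The neighboring problems have single-letter solutions. Wyner and Ziv [2] solved the case of one decoder. Heegard and Berger [3] solved the case where both decoders read the whole description, and Steinberg and Merhav [4] the case where the side information improves from the first stage to the second.

For the SI-scalable problem, the main theorems of [1] are an inner bound and an outer bound. For discrete sources they were shown to meet when one decoder is lossless, and when the decoders want nested functions of the source. The later schemes of [5] and [6] recover the same inner bound. Timo, Oechtering and Wigger [7] proved converses for deterministic distortion measures under conditionally less noisy assumptions. Benammar and Zaidi [8] solved the case where the component wanted by the second decoder must also be recovered by the first. To our knowledge, the general problem has remained open.

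In this work we show that the general problem has no computable characterization in the sense of Csiszár and Körner [9]. From any Turing machine we construct a source and a rate pair. The pair is achievable if the machine halts. Otherwise it is not achievable even with one more bit in each layer. Thus no choice of auxiliary random variables with computable cardinality bounds describes the region.

We reduce from the *subgroup tests* of Bowen, Chapman, Lubotzky and Vidick [10], [11]. The closest earlier work in method is the recent proof that quantum capacity is uncomputable [12]. It also starts from subgroup tests, and also lets the positions in a block be the points of a finite group action. Undecidability results are known for network coding [13] and for other channel models; see [14] and its references. Salek and Smith [15] characterize the broadcast capacity region with auxiliary variables of unrestricted cardinality, a kind of formula that our theorem does not exclude.

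The new ingredient here is a converse that extracts permutations from any nearly optimal source code. It uses a variant of the leftover hash lemma [16], conditionally independent copies as in [17], and the linearity test and self-correction of [18], analyzed as in [19].

Section II gives the definitions and the result we need from [10], [11]. Section III proves uncomputability. Section IV examines the tightness of the bounds in [1], and Section V concludes. Two proofs are deferred to the appendices.

## II. Notation and Preliminaries

All alphabets are finite and logarithms are to base two. We write $[n]=\{1,\dots,n\}$, and $h_b$ for the binary entropy function. Let $(X,Y_1,Y_2)$ be a memoryless source with $X\leftrightarrow Y_1\leftrightarrow Y_2$. Let $d_j:\mathcal X\times\hat{\mathcal X}_j\to[0,\infty)$, $j=1,2$, be distortion measures, extended to blocks by averaging.

**Definition 1.** A code of length $n$ has encoders $\phi_1,\phi_2$ on $\mathcal X^n$. Decoder one reconstructs from $(\phi_1(X^n),Y_1^n)$, and decoder two from $(\phi_1(X^n),\phi_2(X^n),Y_2^n)$. The pair $(R_1,R_2)$ belongs to $\mathcal R(D_1,D_2)$ if, for every $\epsilon>0$ and all large $n$, there is a code in which $\phi_j$ takes at most $2^{n(R_j+\epsilon)}$ values and decoder $j$ has expected distortion at most $D_j+\epsilon$, for $j=1,2$.

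Consider variables $(V,W_1,W_2)\leftrightarrow X\leftrightarrow (Y_1,Y_2)$ such that some function of $(W_j,Y_j)$ meets the distortion $D_j$, for $j=1,2$. The region $\mathcal R_{in}(D_1,D_2)$ is the union, over these variables, of the non-negative pairs with

$$R_1\ge I(X;V,W_1|Y_1),\qquad R_1+R_2\ge I(X;V,W_2|Y_2)+I(X;W_1|V,Y_1).\tag{1}$$

The region $\mathcal R_{out}(D_1,D_2)$ is defined in the same way by

$$R_1\ge I(X;W_1|Y_1),\qquad R_1+R_2\ge I(X;W_2|Y_2)+I(X;W_1|W_2,Y_1).$$

Theorems 1 and 2 of [1] state that $\mathcal R_{in}\subseteq\mathcal R\subseteq\mathcal R_{out}$. A distortion measure is *deterministic* if it is the Hamming distortion on a function of $X$.

**Definition 2.** A *test* $\mathsf T$ consists of a finite nonempty set $\Sigma$ of generators, an integer $L\ge1$, and a family $\mathcal D$ of subsets of $\mathcal K$. Here $\mathcal K$ is the set of reduced words of length at most $L$ in the free group on $\Sigma$, including the identity $e$. An *action* on $[n]$ assigns a permutation $v\mapsto vs$ to each $s\in\Sigma$, and hence a permutation $v\mapsto vw$ to each word. A point $v$ is *accepted* if

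$$\{w\in\mathcal K: vw=v\}\in\mathcal D .$$

The value $\mathrm{val}(\mathsf T)$ is the supremum, over all $n$ and all actions, of the fraction of accepted points.

**Theorem 1** ([10], [11])**.** *There is an algorithm that maps a Turing machine to a test $\mathsf T$ and a rational $\lambda\in(0,1)$ such that $\mathrm{val}(\mathsf T)=1$ if the machine halts, and $\mathrm{val}(\mathsf T)\le1-\lambda$ otherwise.*

This is the main theorem of [11] composed with the reduction from games to subgroup tests in [10], where the value is called the sofic value. A test is defined there as a distribution over finitely many acceptance conditions. Taking the conjunction of those with positive probability gives the form above, because it preserves the value one and never increases the value.

We always add to $\mathcal D$ the set $\{e,s\}$ for one $s\in\Sigma$. This set is not closed under inversion, so adding it changes the acceptance of no point.

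## III. Uncomputability of the Rate Region

We first describe the idea informally. Let $A$ and $B$ be independent uniform points of a finite plane. Decoder one knows the second coordinate of $A$ and the first coordinate of $B$, and wants both points. The difference $A-B$ is then an optimal first layer.

Decoder two must name a line through $A$ and a line through $B$. If the lines are parallel, $A-B$ converts one into the other, and the second layer needs to carry only one intercept. The source prescribes the leading bits of the first slope and the trailing bits of the second. Parallel lines are always available if the first slope has as many free bits as the second has prescribed ones.

The encoder may pair the point $A$ of one source letter with the point $B$ of another. We will show that every good code essentially does so, with a pairing that does not depend on the prescriptions. The number of free bits then acts as a label that must agree across each pair. These labels let a single-letter distortion measure inspect the pairing.

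### A. The main result

**Theorem 2.** *There is an algorithm that maps a Turing machine to a finite source, two distortion measures and two integers $r_1,r_2$ such that:*

1. *if the machine halts, then $(r_1,r_2)\in\mathcal R(0,0)$;*
2. *if it does not halt, then $(r_1+1,r_2+1)\notin\mathcal R(0,0)$.*

*The source $X$ is uniform, $Y_1$ is a function of $X$, and $Y_2$ is constant. The measure $d_1$ is deterministic. The measure $d_2$ is $\{0,1\}$-valued, with $\min_{\hat x}d_2(x,\hat x)=0$ for every $x$.*

By a *finite-letter expression* we mean the set of rate pairs for which some distribution on a specified finite product alphabet satisfies a specified finite list of non-strict inequalities. Each inequality is linear, with rational coefficients, in the rates, the probabilities and the joint entropies. Markov conditions, functional dependences and distortion constraints all have this form. Thus for rational data $\mathcal R_{in}$ and $\mathcal R_{out}$, with the cardinality bounds of [1], are finite-letter expressions.

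**Corollary 1.** *No algorithm, given a source and distortion measures with rational entries, does any of the following:*

1. *approximates $\mathcal R(0,0)$ within Hausdorff distance $1/3$;*
2. *outputs a finite-letter expression equal to $\mathcal R(0,0)$;*
3. *enumerates finite-letter expressions whose intersection is $\mathcal R(0,0)$.*

*Proof of Corollary 1:* In the two cases of Theorem 2, the distance from $(r_1,r_2)$ to the region is zero and at least one, respectively. So the first task would decide the halting problem.

For a finite-letter expression and a rational rate pair, the largest violation among the inequalities is a computable continuous function on a simplex. The pair is excluded exactly when the minimum of this function is positive, and a fine enough grid then certifies the fact. The second or third task would therefore let us enumerate the machines that do not halt, which is impossible. ∎

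### B. The source

Fix a test $\mathsf T$ and a rational $\gamma\in(0,1)$. Let $J\ge 2|\mathcal K|/\gamma$ be a power of two, and let $\Theta=[J]\times[|\mathcal K|]$. The two components of an element of $\Theta$ are its *name* and its *color*. A *view* is a map $\theta:\mathcal K\to\Theta$.

Each source letter has a *sending port* and a *receiving port* of each type $g\in\Sigma\times\{+,-\}$. There are $G=2|\Sigma|$ types. Put $\mathcal K_s=\{w\in\mathcal K:sw\in\mathcal K\}$. Number the pairs $(s,\varphi)$, with $s\in\Sigma$ and $\varphi:\mathcal K_s\to\Theta$, by the integers $\langle s,\varphi\rangle=1,\dots,C/2$; this defines $C$. A view gives the sending ports labels $c_g$ and the receiving ports labels $\bar c_g$:

$$\begin{aligned}
c_{(s,+)}&=\langle s,\ w\mapsto\theta(sw)\rangle, & c_{(s,-)}&=C+1-c_{(s,+)},\\
\bar c_{(s,+)}&=\langle s,\ w\mapsto\theta(w)\rangle, & \bar c_{(s,-)}&=C+1-\bar c_{(s,+)}.
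\end{aligned}$$

Every label lies in $[C]$ and determines the type of its port. For every view,

$$\sum_g c_g=\sum_g\bar c_g .\tag{2}$$

Let $K_0\ge1$ be the absolute constant in Lemma 2 below. Choose integers

$$k\ge 2K_0L|\mathcal K|GC^2/\gamma,\qquad t=kC2^k .\tag{3}$$

Let $\mathbb F$ be the field with $2^t$ elements, identified with $\{0,1\}^t$. A *line* with slope $a$ and intercept $\ell$ is the set $\{(p,q)\in\mathbb F^2:p+aq=\ell\}$.

The source letter is $X=(Z,M)$, with all of the following components independent and uniform:

- $Z$ consists of points $A_g=(P_g,Q_g)$ and $B_g=(\bar P_g,\bar Q_g)$ of $\mathbb F^2$, for each type $g$.
- $M$ consists of a name $\nu\in[J]$, and of strings $\xi_g\in\{0,1\}^t$ and $\zeta_g\in\{0,1\}^{kC}$ for each type $g$.

Let $Y_1=(Q_g,\bar P_g)_g$, let $Y_2$ be constant, and let $d_1$ be the Hamming distortion on $Z$.

An *answer* $\Gamma$ consists of a view $\theta$ and lines $\alpha_g,\beta_g$ for each type $g$, with slopes $a_g,b_g$. It is *valid* for $X$ if the following conditions hold.

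- (V1) The name of $\theta(e)$ is $\nu$, and $\{w:\theta(w)=\theta(e)\}\in\mathcal D$.
- (V2) For each $g$, $A_g\in\alpha_g$, and $a_g$ agrees with $\xi_g$ outside its last $kc_g$ bits.
- (V3) For each $g$, $B_g\in\beta_g$, and the last $k\bar c_g$ bits of $b_g$ equal those of $\zeta_g$.

Decoder two outputs a pair $(\hat M,\Gamma)$. Its distortion is zero if $\hat M=M$ and $\Gamma$ is valid, and one otherwise. A valid answer always exists, because $\{e,s\}\in\mathcal D$. The rates of interest are the integers

$$\rho_1=H(Z|Y_1)=2Gt,\qquad \rho_2=H(M)+Gt .$$

**Theorem 3.** *For this source the following hold.*

1. *If $\mathrm{val}(\mathsf T)=1$, then $(\rho_1,\rho_2)\in\mathcal R(0,0)$.*
2. *One can compute a rational $\delta>0$ with the following property. If a code of length $n$ has rates at most $\rho_1+\delta$ and $\rho_2+\delta$, and both distortions at most $\delta$, then some action on $[n]$ has at least $(1-\gamma)n$ accepted points.*

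### C. Achievability

*Proof of Theorem 3, part 1:* Take an action on $[n]$ with at most $\epsilon n$ rejected points. Choose colors $\kappa(v)\in[|\mathcal K|]$ so that $\kappa(v)\ne\kappa(vw)$ whenever $w\in\mathcal K$ and $vw\ne v$. A greedy choice works, since each point has fewer than $|\mathcal K|$ such neighbors.

Give letter $v$ the view $\theta_v(w)=(\nu_{vw},\kappa(vw))$. Then (V1) holds at every accepted point. For $g=(s,\pm)$, pair the sending port $(v,g)$ with the receiving port $(vs,g)$. Since $\theta_v(sw)=\theta_{vs}(w)$, paired ports have the same label $c$.

The first layer consists of the differences $A_{v,g}-B_{vs,g}$. It has rate $\rho_1$, and together with $Y_1^n$ it determines $Z^n$.

For both ports of a pair, use the slope obtained from $\xi_{v,g}$ by replacing its last $kc$ bits with those of $\zeta_{vs,g}$. The second layer consists of $M^n$ and the intercepts of the lines of these slopes through the points $A_{v,g}$. It has rate $\rho_2$. Decoder two computes the views and slopes from $M^n$, and gets the remaining intercepts from the first layer. Conditions (V2) and (V3) hold, so its distortion is at most $\epsilon$. Concatenating this code, and ignoring a bounded number of leftover letters, covers all large block lengths. ∎

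### D. The converse

A block of length $n$ has $N=Gn$ sending ports and $N$ receiving ports.

**Definition 3.** An *$n$-configuration* is a tuple of random variables $(U,Z^n,M^n,\Gamma^n)$ such that $M^n$ is uniform and independent of $\Omega=(U,Z^n)$, each $\Gamma_v$ is valid for $(Z_v,M_v)$, and

$$H(Y_1^n|U)-H(\Gamma^n|U,M^n)\ge(t-kC)N .\tag{4}$$

**Lemma 1.** *One can compute a rational $\delta>0$, independent of $n$, such that every code as in part 2 of Theorem 3 gives an $n$-configuration.*

**Lemma 2.** *There is an absolute constant $K_0$ such that the following holds whenever $k\ge1$ and $t=kC2^k$. Every $n$-configuration admits a bijection $\tau$ from receiving ports to sending ports, determined by $\Omega$, with*

$$\mathbb E\,\#\{j:\bar c_j\ne c_{\tau(j)}\}\le K_0C^2N/k .$$

These lemmas are proved in Appendices A and B.

*Proof of Theorem 3, part 2:* Take the configuration and the bijection given by the lemmas. Put $vs=u$ whenever $\tau$ maps the receiving port $(u,(s,+))$ to the sending port $(v,(s,+))$. Extend each of these partial injections to a permutation by a fixed rule. The resulting action is a function of $\Omega$, so it is independent of the names.

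Call the edge $(v,s)$ *good* if the sending port $(v,(s,+))$ and the receiving port $(vs,(s,+))$ have the same label. Labels determine types. Hence each receiving port $j$ of type $(s,+)$ with $\bar c_j=c_{\tau(j)}$ is the end of a good edge. The expected number of bad edges is therefore at most $K_0C^2Gn/k$.

On a good edge, $\theta_v(sw)=\theta_{vs}(w)$ whenever $w$ and $sw$ both lie in $\mathcal K$. Read backwards, this is the same identity for $s^{-1}$. So if the path from $v$ along $w\in\mathcal K$ uses only good edges, induction on its length gives

$$\theta_v(w)=\theta_{vw}(e).\tag{5}$$

For a fixed word and a fixed step, different starting points use different edges. By (3), the expected number of $v$ for which (5) fails for some $w$ is at most $L|\mathcal K|K_0C^2Gn/k\le\gamma n/2$.

The expected number of $v$ with $vw\ne v$ and $\nu_{vw}=\nu_v$ for some $w\in\mathcal K$ is at most $|\mathcal K|n/J\le\gamma n/2$.

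At every remaining point, (5) and (V1) show that $\theta_v(w)=\theta_v(e)$ exactly when $vw=v$. Such a point is accepted, by (V1). Some value of $\Omega$ thus gives at least $(1-\gamma)n$ accepted points. ∎

*Proof of Theorem 2:* Obtain $\mathsf T$ and $\lambda$ from Theorem 1, and apply Theorem 3 with $\gamma=\lambda/2$. Choose an integer $p\ge2/\delta$. Regard $p$ source letters as one letter, with each distortion equal to the maximum over the $p$ components, and put $r_j=p\rho_j$.

If the machine halts, part 1 shows that $(r_1,r_2)$ is achievable, since grouping multiplies distortions by at most $p$. Conversely, suppose $(r_1+1,r_2+1)$ is achievable. Ungrouping the letters gives a code as in part 2. Hence $\mathrm{val}(\mathsf T)\ge1-\lambda/2$, and the machine halts. ∎

## IV. Tightness of the Inner and Outer Bounds

By Corollary 1, neither $\mathcal R_{in}$ nor $\mathcal R_{out}$ is tight in general. In this section we give explicit examples, and a class of problems for which $\mathcal R_{in}$ is tight. Nothing here depends on Theorem 1.

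### A. Multi-letter extensions of the inner bound

Let $\mathcal R_{in}^{(m)}$ be $1/m$ times the inner bound for the source $(X^m,Y_1^m,Y_2^m)$.

**Theorem 4.** *Let $m\ge1$. Consider the source of Section III-B for $\Sigma=\{s\}$, $L=m$, $\mathcal D=\{\{e\},\{e,s\}\}$ and $\gamma=1/2$. Then $(\rho_1,\rho_2)$ lies in $\mathcal R(0,0)$ but not in $\mathcal R^{(m)}_{in}(0,0)$.*

*Proof of Theorem 4:* Every point of a cycle of length $m+1$ is accepted, so the pair is achievable. No point of an action on $[m]$ is accepted. The argument of Section III-D therefore shows that no $m$-configuration exists.

Suppose that $(V,W_1,W_2)$ places the pair in $\mathcal R_{in}^{(m)}(0,0)$. Drop the superscript $m$ and put $N=Gm$. Then $Z$ is a function of $(W_1,Y_1)$, and $W_2$ determines $M$ and valid answers $\Gamma$. The first inequality in (1) reads

$$m\rho_1\ge I(X;V,W_1|Y_1)=m\rho_1+I(M;V,W_1|Z).$$

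It is thus an equality, and $M$ is independent of $(V,Z)$. Subtracting it from the second inequality gives

$$m\rho_2\ge I(V;Y_1)+I(X;W_2|V)\ge I(V;Y_1)+H(M)+I_0,$$

where $I_0=I(Z;\Gamma|V,M)$. Hence $I_0\le tN$ and $H(Y_1|V)-I_0\ge tN$.

The strong functional representation lemma [20], applied conditionally on $(V,M)$, provides a finite variable $\Lambda$ independent of $(V,M,Z)$ with

$$H(\Gamma|V,M,\Lambda)\le I_0+\log(I_0+1)+4 .$$

Since $k\ge8$ and $C,N\ge2$, we have $\log(tN+1)+4\le k+\log(kCN)+5\le kCN$. So $U=(V,\Lambda)$ satisfies (4) and gives an $m$-configuration, a contradiction. ∎

### B. Deterministic distortion measure at the second decoder

In Theorem 2 the first distortion measure is deterministic. If instead the second one is, the problem has a single-letter solution. The next theorem contains Theorem 4 of [1] and the case $D_2=0$ of its Theorem 3. Its proof uses the telescoping identity that also underlies the converses in [7] and [8].

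**Theorem 5.** *Let $d_2$ be the Hamming distortion on a function $Z_2$ of $X$, and let $d_1$ be arbitrary. Then $\mathcal R(D_1,0)=\mathcal R_{in}(D_1,0)$, and one may take $W_2=Z_2$ in (1).*

*Proof of Theorem 5:* Only the converse is needed. Put $E=(Z_2,Y_2)$. With $W_2=Z_2$, the sum-rate bound in (1) equals

$$H(Z_2|Y_2)+I(X;V,W_1|Y_1)+I(V;Y_1)-I(V;E).\tag{6}$$

Given a code as in Definition 1, let $U=\phi_1(X^n)$ and define

$$V_i=(U,E^{i-1},Y_{1,i+1}^n),\qquad W_{1,i}=(V_i,X^{i-1},Y_1^{i-1}).$$

These variables satisfy the required Markov condition, and $(W_{1,i},Y_{1,i})$ determines the $i$th output of decoder one. Because the source is memoryless,

$$n(R_1+\epsilon)\ge H(U|Y_1^n)=\sum_i I(X_i;U|X^{i-1},Y_1^n)=\sum_i I(X_i;V_i,W_{1,i}|Y_{1,i}).$$

By Fano's inequality, for some $\epsilon'$ that vanishes with $\epsilon$,

$$\begin{aligned}
n(R_1+R_2+\epsilon')&\ge H(U,Z_2^n|Y_2^n)\\
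&=nH(Z_2|Y_2)+H(U|Y_1^n)+I(U;Y_1^n)-I(U;E^n).
\end{aligned}$$

The last difference telescopes:

$$\sum_i\big[I(U;E^{i-1},Y_{1,i}^n)-I(U;E^{i},Y_{1,i+1}^n)\big]=\sum_i\big[I(V_i;Y_{1,i})-I(V_i;E_i)\big].$$

Adjoining a uniform time index to both auxiliary variables gives the first bound in (1) and the bound (6). The support lemma [9] bounds the auxiliary alphabets in terms of $|\mathcal X|$, as in [1]. Compactness then allows $\epsilon\to0$. ∎

As an example, let $Z_1$ be a uniform bit. Let $Y_1$ and $Z_2$ be its outputs through independent binary symmetric channels with crossover probability $p\in(0,1/2)$. Let $X=(Z_1,Z_2)$, let $Y_2$ be constant, and let decoder $j$ want $Z_j$.

At $R_1=h_b(p)$, the first bound in (1) forces $V\leftrightarrow Z_1\leftrightarrow Z_2$. Then $I(V;Y_1)=I(V;Z_2)$, and (6) gives $R_2\ge1$. But $\mathcal R_{out}(0,0)$, with $W_j=Z_j$, allows $R_2=1-I(Z_1;Z_2|Y_1)<1$. So the outer bound is loose for this four-letter source.

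## V. Conclusion

The SI-scalable rate region has a single-letter form when the second decoder wants a function of the source. When that decoder may choose among several acceptable reconstructions, the region cannot be approximated by any algorithm. The alphabets in our construction grow with the Turing machine. We have not shown that one fixed source has a noncomputable region, and the distortion regimes left open in [1] for the doubly symmetric binary source are not settled here.

## Appendix A: Proof of Lemma 1

Define

$$\delta_1=\delta+h_b(\delta)+\delta\log|\mathcal Z|,\qquad \delta_2=\delta+\sqrt{\delta_1},\qquad \delta_3=h_b(\delta_2)+\delta_2\log|\hat{\mathcal X}_2| .$$

Choose a rational $\delta>0$ with $\delta_2<1/2$ and $\delta+\delta_1+\delta_3<1$.

Let $U=\phi_1(X^n)$. Since $Z^n$ and $M^n$ are independent,

$$H(U)=I(U;Y_1^n)+I(U;Z^n|Y_1^n)+I(\Omega;M^n).$$

Fano's inequality for decoder one therefore gives $I(U;Y_1^n)+I(\Omega;M^n)\le n\delta_1$.

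Marton's inequality [21] states that a law $\mu$ and a product law $\mu_0$ on $n$ coordinates can be coupled so that the expected fraction of differing coordinates is at most $\sqrt{D(\mu\|\mu_0)/n}$. Apply it conditionally on $\Omega$, and use the concavity of the square root. We obtain a uniform $\tilde M^n$, independent of $\Omega$, that differs from $M^n$ in an expected fraction at most $\sqrt{\delta_1}$ of the letters.

Let $\Gamma_v$ be the answer of decoder two at letter $v$ if that answer is valid for $(Z_v,\tilde M_v)$, and any valid answer otherwise. The pair $(\tilde M_v,\Gamma_v)$ differs from the decoder's output in an expected fraction at most $\delta_2$ of the letters. By Fano's inequality,

$$H(\tilde M^n,\Gamma^n|U)\le n(\rho_2+\delta+\delta_3).$$

Thus $H(\Gamma^n|U,\tilde M^n)\le tN+n(\delta+\delta_3)$, while $H(Y_1^n|U)\ge2tN-n\delta_1$. So $(U,Z^n,\tilde M^n,\Gamma^n)$ satisfies (4). ∎

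## Appendix B: Proof of Lemma 2

We drop the superscript $n$. Sending ports are indexed by $i\in[N]$ and receiving ports by $j\in[N]$. Thus $A=(P,Q)$, $B=(\bar P,\bar Q)$ and $Y_1=(Q,\bar P)$. A set used as a subscript denotes restriction to that set. Put

$$\eta=2^{-k},\qquad \Delta=kCN=\eta tN\ge N .$$

Each construction below is used a fixed number of times, so every constant hidden in $O(\cdot)$ is absolute.

### Step 1: Entropy estimates

We first show that

$$H(\alpha|U,M,\bar P)\ge H(Q|U,\bar P)-2\Delta .\tag{7}$$

Let $W=(U,\bar P,\zeta,\nu)$, so that $\xi$ is uniform and independent of $(W,A)$. Let $\tilde A=(\tilde P,\tilde Q)$ be a conditionally independent copy of $A$ given $W$. For a fixed $u\in\mathbb F^N$, put

$$g(u)=\Pr\big[\tilde P_i+u_i\tilde Q_i=P_i+u_iQ_i\text{ for all }i\ \big|\ W,A\big].$$

Write $p(\cdot|\cdot)$ for a conditional mass function evaluated at the realized values. The lines $\alpha$ can take a given value only when $A$ lies on them, so $p(\alpha|W,\xi)\le g(a)$.

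By (V2), $a$ is one of the $2^\Delta$ vectors that agree with $\xi$ outside the last $kC$ bits of each entry. Bound $g(a)$ by the sum of $g$ over these vectors. With $a^*$ uniform on $\mathbb F^N$ and independent of $(W,A)$, Jensen's inequality gives

$$H(Q|W)-H(\alpha|W,\xi)\le\log\mathbb E\frac{g(a)}{p(Q|W)}\le\Delta+\log\mathbb E\frac{g(a^*)}{p(Q|W)} .$$

If $\tilde Q_i\ne Q_i$, exactly one slope satisfies the $i$th equation. Hence

$$\mathbb E_{a^*}\,g(a^*)\le\sum_{I\subseteq[N]}2^{-t(N-|I|)}\,p(Q_I|W).$$

Also $\mathbb E[p(Q_I|W)/p(Q|W)]\le2^{t(N-|I|)}$. So $\mathbb E[g(a^*)/p(Q|W)]\le2^N$, which proves (7).

Combining (7) with (4) gives $H(\alpha,\bar P|U,M)\ge H(\Gamma|U,M)+tN-3\Delta$. Since $\alpha$ is part of $\Gamma$ and $H(\bar P)\le tN$, it follows that

$$H(\Gamma|U,M,\alpha)\le3\Delta,\qquad H(B|U,M,\Gamma)\ge tN-3\Delta .\tag{8}$$

Now take a conditionally independent copy $(\tilde M,\tilde\Gamma)$ of $(M,\Gamma)$ given $(U,B)$. Then $\tilde M$ and $M$ are independent, so (V3) gives $\Pr[b_j=\tilde b_j]\le\eta$. Two distinct lines through $B_j$ determine it. Therefore

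$$H(B|U)-\Delta\le I(B;M,\Gamma,\tilde M,\tilde\Gamma|U)\le2I(B;M,\Gamma|U)\le2\big(H(B|U)-tN+3\Delta\big),$$

that is,

$$H(B|U)\ge2tN-7\Delta .\tag{9}$$

### Step 2: Two rules of inference

A *draw* is a pair having the same joint law with $\Omega$ as $(M,\Gamma)$. Its *record* is $R=(M,c,\bar c,a)$. Given $M$, the record takes at most $C^{2N}2^\Delta$ values, so $I(\Omega;R)\le3\Delta$.

A *frame* is a random variable $F$ with $I(\Omega;F)=O(\Delta)$. Adjoining any random subset of $[N]$ to a frame gives a frame.

Suppose $F$ contains the record $R$ of a draw, and $\chi$ is a function of $F$. A *copy over $\chi$* is a new draw with the same conditional law given $(\Omega,\chi)$, conditionally independent of all earlier variables. Its record $R'$ can be adjoined to the frame, because

$$I(\Omega;R'|F)\le I(\Omega,F;R'|\chi)=I(\Omega;R'|\chi)=I(\Omega;R|\chi)\le I(\Omega;F).$$

A copy over a constant is called *fresh*. Its $M$-component is independent of all earlier variables. Superscripts distinguish draws, and the frame always contains the records and sets in use.

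Write $V\preceq V'$ if $H(V|V',U,F)=O(\Delta)$. This relation is transitive, and it survives enlarging the frame. By (8), $\beta\preceq\alpha$ for every draw. For a draw and a fresh copy,

$$B\preceq(\beta^1,\beta^2)\preceq(\alpha^1,\alpha^2)\preceq A .$$

With (9), this gives $H(A|U)\ge2tN-O(\Delta)$. Hence, in every frame,

$$H(A|U,F)\ge2tN-O(\Delta),\qquad H(B|U,F)\ge2tN-O(\Delta).\tag{10}$$

Let $\mathcal L$ be a space of $\mathbb F$-linear forms in the $2N$ coordinates of $A$, determined by $F$. We also write $\mathcal L$ for the values of these forms at $A$. Given the frame, $\alpha_S$ and $A_S$ are such spaces, of dimensions $|S|$ and $2|S|$.

**Counting rule.** *Suppose $V\preceq\mathcal L$, and $(V,F)$ specifies $l_j\in\{0,1,2\}$ distinct lines through $B_j$, where knowing $B_j$ counts as two. Then*

$$\mathbb E\sum_jl_j\le\mathbb E\dim\mathcal L+O(\eta N).$$

Indeed, $H(B|U,F)\le t\,\mathbb E\dim\mathcal L+O(\Delta)+t\,\mathbb E\sum_j(2-l_j)$, and (10) applies.

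**Intersection rule.** *If $V\preceq\mathcal L$ and $V\preceq\mathcal L'$, then $V\preceq\mathcal L\cap\mathcal L'$.*

Indeed, (10) implies $H(\mathcal L|U,F)=t\,\mathbb E\dim\mathcal L+O(\Delta)$ for every such space. The dimension formula then gives $I(\mathcal L;\mathcal L'|\mathcal L\cap\mathcal L',U,F)=O(\Delta)$. Now apply, conditionally on $(U,F)$, the Shannon inequality

$$H(V|\mathcal L\cap\mathcal L')\le H(V|\mathcal L)+H(V|\mathcal L')+I(\mathcal L;\mathcal L'|\mathcal L\cap\mathcal L').$$

For random sets $S$ of sending ports and $T$ of receiving ports, write $S\to T$ if

$$H(B_T|U,A_S,S,T)=O(\Delta).$$

This depends only on the law of $(\Omega,S,T)$. It is equivalent to $B_T\preceq A_S$ in any frame containing $S$ and $T$, since $I(B_T;F|U,A_S,S,T)\le I(\Omega;F)$. We have three properties.

- (P1) If $S\to T$, then $\mathbb E|T|\le\mathbb E|S|+O(\eta N)$. This is the counting rule.
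- (P2) If $S\to T$ and $S'\to T'$, then $S\cup S'\to T\cup T'$ and $S\cap S'\to T\cap T'$. The first is subadditivity and the second is the intersection rule.
- (P3) If $S\to T$ and $\mathbb E|T'\setminus T|=O(\eta N)$, then $S\to T'$. Each added point has only $2t$ bits.

### Step 3: A random half of the sending ports determines half of the receiving ports

Let $S$ be a uniform subset of $[N]$, independent of $\Omega$ and of a draw numbered 1. We construct $T$ with

$$S\to T,\qquad \mathbb E|T|\ge N/2-O(\eta N).\tag{11}$$

Let draw 2 be a copy over $(S,a^1_S)$. Put

$$S'=\{i:a_i^1=a_i^2\}\supseteq S,\qquad T=\{j:b_j^1=b_j^2\}.$$

We have $(\beta^1,\beta^2)\preceq\alpha^1+\alpha^2$, a space of dimension $2N-|S'|$. The counting rule gives $\mathbb E|T|\ge\mathbb E|S'|-O(\eta N)$, which proves the size bound in (11).

Given $a^2$, the vector $\xi^1$ is described by $S'$, the last $kC$ bits of each entry, and the entries outside $S'$. By conditional independence,

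$$t(N-\mathbb E|S|)\le H(\xi^1|\Omega,S,a_S^1)=H(\xi^1|\Omega,S,a^1_S,a^2)\le N+\Delta+t(N-\mathbb E|S'|).$$

So $\mathbb E|S'\setminus S|=O(\eta N)$. Since $\beta^1_T=\beta^2_T$, the intersection rule gives

$$\beta^1_T\preceq\alpha^1\cap\alpha^2=\alpha^1_{S'}\preceq A_S .$$

Let draws 3 and 4 be fresh. For $m=3,4$ we have $\Pr[b^m_j=b^1_j]\le\eta$, and hence

$$B_T\preceq(\beta^1_T,\beta^m)\preceq A_S+\alpha^m .$$

The intersection of these two spaces is $A_S+\alpha^3_I$, where $I=\{i:a^3_i=a^4_i\}$. By (V2), $\mathbb E|I|\le2^{-(t-kC)}N\le\eta N$. The intersection rule gives $B_T\preceq A_S$, which completes (11).

### Step 4: The dependence comes from a bijection

Let $S_1,S_2$ be independent uniform sets, independent of $\Omega$, and put $S_3=S_1\triangle S_2$. Generate each $T_m$ from $(\Omega,S_m)$ by the conditional law in Step 3, independently for $m=1,2,3$.

The three sets $S_m$ have empty intersection, and their union has expected size $3N/4$. The number of $j$ lying in an odd number of the sets $T_m$ is

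$$2|T_1\cup T_2\cup T_3|+2|T_1\cap T_2\cap T_3|-\sum_m|T_m| .$$

By (P1), (P2) and (11), its expectation is $O(\eta N)$.

For each value of $\Omega$, define

$$f_j(S)=\mathbb E\big[(-1)^{1\{j\in T\}}\,\big|\,\Omega,S\big],\qquad \hat f_j(I)=\mathbb E_S\big[f_j(S)(-1)^{|S\cap I|}\big].$$

The average of $f_j(S_1)f_j(S_2)f_j(S_3)$ over $S_1,S_2$ is $\sum_I\hat f_j(I)^3$. Therefore

$$\mathbb E\sum_j\Big(1-\sum_I\hat f_j(I)^3\Big)=O(\eta N).$$

Let $I_j$, a function of $\Omega$, maximize $\hat f_j$. Since $\sum_I\hat f_j(I)^2\le1$, we have $\sum_I\hat f_j(I)^3\le\max\{0,\hat f_j(I_j)\}$. Hence $1-\hat f_j(I_j)\le2\big(1-\sum_I\hat f_j(I)^3\big)$. Put $T^*(S)=\{j:|S\cap I_j|\text{ is odd}\}$. Then

$$\mathbb E|T\triangle T^*(S)|=\tfrac12\,\mathbb E\sum_j\big(1-\hat f_j(I_j)\big)=O(\eta N),$$

so $S\to T^*(S)$ by (P3).

Let $n_0,n_1,n_2$ be the expected numbers of $j$ with $|I_j|=0$, $|I_j|=1$ and $|I_j|\ge2$. Since $\mathbb E|T^*(S)|=(N-n_0)/2$, (11) gives $n_0=O(\eta N)$.

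Obtain $\tilde S$ from $S$ by changing each membership independently with probability $1/4$. Then $\tilde S$ is uniform and $\mathbb E|S\cup\tilde S|=5N/8$. For $I_j\neq\emptyset$, the probability that $j\in T^*(S)\cup T^*(\tilde S)$ is $3/4-2^{-|I_j|-2}$. By (P1) and (P2),

$$\tfrac58n_1+\tfrac{11}{16}n_2\le\tfrac58N+O(\eta N),$$

and so $n_2=O(\eta N)$.

Let $\tau_0(j)$ be the element of $I_j$ if $|I_j|=1$, and let $\tau_0(j)=1$ otherwise. By (P3), $S\to\tau_0^{-1}(S)$ whenever $S$ is uniform and independent of $\Omega$.

This extends to an *arbitrary* random set $S$. Take $S_1$ uniform and independent of $(\Omega,S)$, and put $S_2=S_1\triangle S$. Each of $S_1,S_2,S_1^c,S_2^c$ is uniform and independent of $\Omega$, and

$$S=(S_1\cap S_2^c)\cup(S_1^c\cap S_2).$$

Preimages commute with these operations, so (P2) gives $S\to\tau_0^{-1}(S)$.

Take $S$ to be the image of $\tau_0$. By (P1), this image has expected size $N-O(\eta N)$. Changing an expected $O(\eta N)$ values therefore turns $\tau_0$ into a bijection $\tau$, still determined by $\Omega$. By (P3),

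$$S\to\tau^{-1}(S)\quad\text{for every random set }S .\tag{12}$$

### Step 5: The bijection preserves labels

For the original draw, put

$$T=\{j:\bar c_j>c_{\tau(j)}\},\qquad S=\tau(T),\qquad \chi=(S,T,c,\bar c,a_S).$$

Let draw 2 be a copy over $\chi$, and let $d$ be the number of $j\in T$ with $b_j\ne b_j^2$. Both $\alpha$ and $\alpha^2$ lie in the space $\alpha_S+A_{S^c}$. Applying (12) to $S^c$, we get

$$(\beta_T,\beta^2_T,B_{T^c})\preceq\alpha_S+A_{S^c}.$$

The left side specifies $2N-|T|+d$ lines, and the right side has dimension $2N-|S|$. Since $|S|=|T|$, the counting rule gives $\mathbb Ed=O(\eta N)$.

Let $\zeta^\circ$ consist of the last $k\bar c_j$ bits of $\zeta_j$ for all $j\in T$. By (V3), these bits can be read from $b^2$ except at $d$ ports. By conditional independence,

$$H(\zeta^\circ|\Omega,\chi)=H(\zeta^\circ|\Omega,\chi,b^2)\le N+kC\,\mathbb Ed .$$

The sets $S$ and $T$ are functions of $(\Omega,c,\bar c)$, so (V2) gives

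$$H(\chi|\Omega,\xi)\le2N\log C+k\,\mathbb E\sum_{i\in S}c_i .$$

Counting the remaining bits of $\zeta$ gives

$$H(\zeta|\zeta^\circ,\chi)\le kCN-k\,\mathbb E\sum_{j\in T}\bar c_j .$$

These three entropies sum to at least $H(\zeta|\Omega,\xi)=kCN$. Since $k\eta\le1$, it follows that

$$k\,\mathbb E|T|\le k\,\mathbb E\sum_{j\in T}(\bar c_j-c_{\tau(j)})\le N(1+2\log C)+kC\,\mathbb Ed=O(CN).$$

Finally, (2) gives $\sum_j(\bar c_j-c_{\tau(j)})=0$. The positive terms sum to at most $(C-1)|T|$, so there are at most that many negative terms. The number of $j$ with $\bar c_j\ne c_{\tau(j)}$ is thus at most $C|T|$, whose expectation is $O(C^2N/k)$. ∎
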